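\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cY{\mathcal Y}
\newcommand\PBr{\mathcal P^{\mathrm{Br}}}
\newcommand\Seff{S^{\mathrm{eff}}}
\newcommand\bp{\mathbf p}
\newcommand\bn{\mathbf n}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\dv{div}

\title[Milnor invariants of Brunnian links]{Recovering the Milnor invariants
of Brunnian links from the Kontsevich integral}
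\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Habiro and Meilhan showed that, on $(n+1)$--component Brunnian links, an
invariant of degree $2n$ is a quadratic form in the Milnor link-homotopy
invariants which ignores the order and orientation of the components. We show
that integer-valued invariants of higher degree recover the Milnor invariants
themselves. For $n=2$, every sufficiently large power $\bar\mu_{123}^{\,r}$, odd
or even, extends up to a constant factor to a link invariant of degree $2r$. In
particular, the Kontsevich integral distinguishes the Borromean rings from their
inverse. For every $n\ge3$, each Milnor link-homotopy invariant of Brunnian links
is a quotient of two finite type invariants, with a denominator that vanishes
identically on no link-homotopy class.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal L(m)$ be the set of isotopy classes of oriented, ordered
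$m$--component links in $S^3$. Resolving singular links with $0,1,2,\dots$ double
points gives the Goussarov--Vassiliev filtration
$\Z\mathcal L(m)=J_0\supset J_1\supset\cdots$. A link invariant has
\emph{degree $\le d$} if it kills $J_{d+1}$, and is of \emph{finite type} if this
holds for some $d$. Together, the finite type invariants with values in $\Z$ or
$\Q$ carry the same information as the Kontsevich integral $Z$; see Bar-Natan
\cite{BN}.

Let $n\ge2$, and let $L$ be an $(n+1)$--component \emph{Brunnian} link, so that
deleting any component leaves an unlink. By Milnor \cite{M}, the link-homotopy
class of $L$ is determined by the integers
\[
 \bar\mu_\sigma(L)=\bar\mu_{\sigma(1),\dots,\sigma(n-1),n,n+1}(L),
 \qquad \sigma\in S_{n-1}.
\]
Habiro \cite{Hb} proved that invariants of degree $<2n$ do not distinguish $L$
from the unlink $U$. Habiro and Meilhan \cite{HM1,HM2} then showed that a
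$\Z$--valued invariant $f$ of degree $2n$ satisfies
\begin{equation}\label{eq:HM}
 f(L)-f(U)=\frac12\sum_{\sigma,\sigma'}f_{\sigma,\sigma'}\,
 \bar\mu_\sigma(L)\bar\mu_{\sigma'}(L)
\end{equation}
for suitable integers $f_{\sigma,\sigma'}$. They described the forms that occur
in terms of trivalent diagrams. These forms are unchanged when components are
permuted or reversed \cite[Corollary 3.3]{HM2}, so they do not determine the
$\bar\mu_\sigma$.

We ask what becomes of \eqref{eq:HM} when the degree is unrestricted. Milnor
invariants are of finite type for string links \cite{BN2,Lin1}, but a finite type
invariant of links must also be defined on the links whose Milnor invariants are
indeterminate. Few expressions are known to extend. The Conway polynomial gives
$\bar\mu_{123}^{\,2}$, by Cochran \cite{C}, and more generally a determinant of
Milnor invariants, by Levine \cite{Lev}. Lin \cite{Lin3} extended a linear form
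in the triple linking numbers of a $6$--component link, but its coefficients
vanish when the linking numbers do. We know of no earlier result that recovers
the sign of $\bar\mu_{123}$, or the individual $\bar\mu_\sigma$, from
$\Z$--valued finite type invariants of links.

We prove two such results. Recall that a link is \emph{algebraically split} if
its linking numbers are zero, as they are for $3$--component Brunnian links.

\begin{theorem}\label{thm:A}
There is an integer $r_0$ with the following property. For every $r\ge r_0$
there are an invariant $f_r\colon\Z\mathcal L(3)\to\Z$ of degree $2r$ and an
integer $c_r\ne0$ such that
\[
 f_r(L)=c_r\,\bar\mu_{123}(L)^r
\]
for every algebraically split $3$--component link $L$. The degree $2r$ cannot be
lowered.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $n\ge3$. There are finite type invariants
$g,f_\sigma\colon\Z\mathcal L(n+1)\to\Z$, for $\sigma\in S_{n-1}$, such that
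\[
 f_\sigma(L)=g(L)\,\bar\mu_\sigma(L)
\]
for every $(n+1)$--component Brunnian link $L$. Moreover, every such link is
link-homotopic to a Brunnian link on which $g$ is nonzero.
\end{theorem}

The new case of Theorem \ref{thm:A} is that of odd $r$. Both theorems rest on a
construction given in Section \ref{sec:eff}, which deforms the tree part of the
Kontsevich integral so that it acquires nonzero ``linking numbers''. Once these
are present, the trees can be read off from critical points. We do this in
Section \ref{sec:A} for Theorem \ref{thm:A}, and in Section \ref{sec:B} for
Theorem \ref{thm:B}.

\begin{remark}
The statement one would like is that $\Z$--valued finite type invariants
determine the link-homotopy class of every Brunnian link. We obtain it in full
for $n=2$. For $n\ge3$ we obtain it only off the zero set of $g$, and the
remaining links are left open; see Corollary \ref{cor}. We do not estimate $r_0$
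or the degree of $g$.
\end{remark}

\begin{remark}
Reversing all three components changes the sign of $\bar\mu_{123}$. Thus the
Kontsevich integral distinguishes the Borromean rings from their inverse. Lin
\cite{Lin2} distinguished them using a modified notion of finite type; see the
discussion in Duzhin and Karev \cite{DK}.
\end{remark}

\begin{remark}
The idea of integrating the Kontsevich integral over adjoint orbits, by
stationary phase near commuting elements, is due to Rozansky \cite{R}. The series
$\nabla$ below is modeled on his formula for the Alexander polynomial. We apply
the idea to block matrices and keep only the planar terms, in the sense of
't~Hooft \cite{tH}. No result of \cite{R} is needed.
\end{remark}

\section{The effective potential of the Kontsevich integral}\label{sec:eff}

Throughout, $m=n+1\ge3$. Spaces of diagrams are taken over $\Q$ and completed by
degree. Links and string links carry the zero framing, and the framing
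independence relation is not imposed.

\subsection{Spaces of diagrams}\label{sec:diag}

Let $\cB$ be the space of open unitrivalent diagrams with legs colored by
$1,\dots,m$, each component having a leg, modulo the AS and IHX relations. Let
$\cP\subset\cB$ be spanned by the connected diagrams, and $\PBr\subset\cP$ by
those that carry all $m$ colors. The tree part of $P\in\cP$ is written $P^t$.

Let $u$ be a connected diagram with one additional uncolored leg, its root. For a
diagram $D$, let $u_i(D)$ be the sum of all ways of attaching the root next to an
$i$--colored leg of $D$. Let $\dv_iu$ be the corresponding sum over the
$i$--colored legs of $u$ itself. The \emph{link relations} are
\[
 u_i(D)+(\dv_iu)\sqcup D=0 .
\]
They are homogeneous in the degree and in the number of legs. The
Poincar\'e--Birkhoff--Witt isomorphism $\chi$, from $\cB$ to the space of
diagrams on $m$ intervals, identifies the quotient $\cB^l$ of $\cB$ by these
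relations with the space of diagrams on $m$ circles \cite[Section 5.2]{BGRT}.

Let $\cO$ be the algebra of polynomial functions on $\cP$. Each $F\in\cO$ is
uniquely of the form $F(P)=W(\exp_\sqcup P)$, where $W$ is a linear form on $\cB$
vanishing in high degrees. Let $\delta_{u,i}$ be the derivation of $\cO$ given by
the vector field $P\mapsto u_i(P)+\dv_iu$. Since $u_i$ is a derivation for
$\sqcup$, the form $W$ descends to $\cB^l$ if and only if $F$ lies in
\[
 \cI=\{F\in\cO \mid \delta_{u,i}F=0\text{ for all }u,i\}.
\]

Let $T$ be a string link with closure $L$, and let $Z_\circ$ be the
$m$--parallel of the Kontsevich integral of the unknot. Then $Z(L)$ is the
closure of $Z_\circ Z(T)$ \cite[Theorem 6.1]{LM}. Both factors are grouplike, so
we may define $P'(T),P(T)\in\cP$ by
\[
 Z(T)=\chi\exp_\sqcup P'(T),\qquad Z_\circ Z(T)=\chi\exp_\sqcup P(T).
\]
For $F\in\cI$, the number $F(P(T))$ is therefore a finite type invariant of $L$.
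A nonzero multiple of it is $\Z$--valued, because each $\Z\mathcal L(m)/J_d$ is
finitely generated.

The passage from $P'$ to $P$ is a polynomial map $\Psi\colon\cP\to\cP$. Every
nonempty diagram in $Z_\circ$ has a loop, and neither $\chi^{\pm1}$ nor stacking
lowers the first Betti number. Hence $\Psi$ preserves the tree part, and adds to
the one-loop part a term depending only on the tree part.

By Habegger and Masbaum \cite[Theorem 6.1]{HaM}, the lowest trees in $Z(T)$ are
given by the first nonvanishing Milnor invariants. We use two cases; see
\cite[Section 2.2]{HM2} for the first.
\begin{enumerate}
\item[(a)] Every Brunnian link $L$ is the closure of a Brunnian string link $T$
\cite[Proposition 12]{Hb}. For such $T$ we have $P'(T)\in\PBr$, and its part of
degree $n$ is $\sum_\sigma\bar\mu_\sigma(L)t_\sigma$. Here the $t_\sigma$ are a
basis of the trees carrying each color exactly once.
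\item[(b)] If $m=3$ and $L$ is algebraically split, then $P(T)$ has no term of
degree $1$, and its tree part of degree $2$ is $\bar\mu_{123}(L)Y$. Here $Y$ is
the suitably oriented tree with legs $1,2,3$.
\end{enumerate}

\subsection{Potentials}

Let $\iota$ be the anti-automorphism of the algebra of noncommutative power
series in $X_1,\dots,X_m$ such that $\iota X_i=-X_i$. A \emph{potential} is an
$\iota$--invariant series of cyclic words, taken modulo the words $X_i^d$ with
$d\ge0$. Its coefficients may lie in any commutative $\Q$--algebra. A potential
begins
\[
 S=\sum_{i<j}\epsilon_{ij}X_iX_j+\sum_{i<j<l}\nu_{ijl}X_i[X_j,X_l]+\cdots .
\]
The $\mathfrak{gl}$ weight system, with the trace form, turns a tree into the
trace of a potential, and we use the same name for both. Thus $Y=X_1[X_2,X_3]$,
up to a sign that plays no role. The $t_\sigma$ remain linearly independent,
since the free Lie algebra embeds in the free associative algebra.

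For a series $w$, let $w_i$ be the derivation that sends $X_i$ to $[w,X_i]$ and
kills the other letters. We have $\iota w_i\iota=(-\iota w)_i$. So if
$\iota w=-w$, then $S\mapsto w_i(S)$ is a vector field on the space of
potentials, which we call a \emph{gauge field}. Let $\cG$ be the $\Q$--algebra of
polynomial functions of $S$ that are killed by all gauge fields. It contains the
$\epsilon_{ij}$. It is graded by rescaling $S$ and by rescaling each letter, and
\emph{homogeneous} refers to all these gradings. Setting some letters equal to
zero pulls the algebra $\cG$ for fewer letters back into $\cG$.

\subsection{The effective potential}

Let $\lambda$ and $\lambda^1,\dots,\lambda^k$ be $m$--tuples of indeterminates.
Put $\lambda^0=0$ and $\lambda^{-s}=-\lambda^s$. Let $M=(M_1,\dots,M_k)$ be
further indeterminates.

\begin{proposition}\label{prop:eff}
There is a nonzero series $\nabla(\lambda)\in\cI[[\lambda]]$ with the following
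property. Put $\Pi=\prod_{-k\le s<t\le k}\nabla(\lambda^s-\lambda^t)$. Then there
is a potential $\Seff$ over $\cO[[\lambda^1,\dots,\lambda^k]][\Pi^{-1}][[M]]$
such that:
\begin{enumerate}
\item $F(\Seff)\in\cI[[\lambda^1,\dots,\lambda^k]][\Pi^{-1}][[M]]$ for every
$F\in\cG$.
\item $\Seff=P^t+\sum_{s=1}^kM_s\,\theta(\lambda^s)+O(M^2)$, where
$\theta(\lambda)$ is a potential over $\cO[[\lambda]][\nabla^{-1}]$ that does not
depend on $k$.
\item $\theta$ is the sum of a term depending only on $P^t$ and a term linear in
the one-loop part of $P$. To the latter, the wheel whose legs spell the word
$\omega$ contributes $\sum_\pm(\omega+\iota\omega)(X\pm\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The integral.} Let $E=\bigoplus_{s=-k}^kE_s$ with $\dim E_s=N_s$. Let
$\mathfrak m\subset\mathfrak{gl}(E)$ consist of the matrices whose diagonal
blocks are zero. Apply the $\mathfrak{gl}(E)$ weight system to $P$, giving a
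diagram with $b$ loops the factor $\hbar^{b-1}$. This yields a
conjugation-invariant series $\hat P(x_1,\dots,x_m)$ with coefficients in $\cO$.
Substitute
\begin{equation}\label{eq:chart}
 x_i=e^{\xi_i}(\Lambda_i+X_i)e^{-\xi_i},\qquad
 \xi_1,\dots,\xi_n\in\mathfrak m,\quad \xi_m=0,\quad X_i\in\mathfrak{gl}(E_0),
\end{equation}
where $\Lambda_i$ acts on $E_s$ as the scalar $\lambda_i^s$. Let
\[
 j(\xi)=\det\nolimits_{\mathfrak m}\Bigl(\mathrm{pr}_{\mathfrak m}\circ
 \frac{1-e^{-\ad\xi}}{\ad\xi}\Bigr)
\]
be the density of the invariant volume form on $GL(E)/\prod_s GL(E_s)$.

By invariance under block scalar matrices, neither $\hat P$ nor $\log j$ has a
term linear in $\xi$. At $X=0$, the part of the $\hbar^{-1}$--term of $\hat P$
that is quadratic in $\xi$ has the form
\begin{equation}\label{eq:hess}
 \hbar^{-1}\sum_{s<t}\ \sum_{i,i'\le n}H_{ii'}(\lambda^s-\lambda^t)
 \tr(\xi_i^{st}\xi_{i'}^{ts}).
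\end{equation}
The matrix $H(\lambda)$ is linear in $P^t$. Its determinant is a nonzero element
of $\cO[[\lambda]]$: for $P^t=\sum_{i\le n}X_iX_m$ the matrix is diagonal, with
entries $\lambda_i\lambda_m$. Define
\[
 I(X)=\int e^{\hat P(x)}\prod_{i\le n}j(\xi_i)\,d\xi_i
\]
as a formal Gaussian integral. The exponential of \eqref{eq:hess} contributes
$\prod_{s<t}\det H(\lambda^s-\lambda^t)^{-N_sN_t}$, and all other terms are
treated as vertices and contracted by Wick's rule. Such integrals obey the usual
rules for change of variables, integration by parts and differentiation in a
parameter.

\emph{Counting traces.} Each vertex is a multiple of $\hbar^e$ times a product of
$h$ traces of words in the blocks of the $\xi_i$ and in the $X_i$. The empty word
is allowed, and its trace over $E_s$ is $N_s$. Call $e-h+2$ the \emph{excess} of
such a term. Every vertex has excess $\ge0$, because a connected diagram with $b$
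loops gives at most $b+1$ traces, while $\log j$ gives two.

A Wick contraction raises $e$ by one, and either merges two traces or splits one.
So excesses add when two separate terms are joined, and a contraction within one
term raises the excess by $0$ or $2$. Hence $\log I$, which is the sum over
connected graphs, has only terms of excess $\ge0$. Each trace in it is either the
trace over $E_0$ of a word in the $X_i$, or a number $N_s$ with $s\ne0$. Only
finitely many graphs contribute in given degrees in $\hbar$ and $X$, since a
vertex with $e=-1$ that involves $\xi$ is at least trivalent, or else is bivalent
and carries an $X_i$. Distinct products of traces are linearly independent when
the dimensions are allowed to vary, so we may compare their coefficients.

The terms of $\log I$ with excess $0$ and exactly one trace over $E_0$ add up to
$\hbar^{-1}\tr S$, where $S$ is a series of cyclic words whose coefficients are
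power series in the $\hbar N_s$, $s\ne0$. Define $\Seff$ by putting
$\hbar N_s=\hbar N_{-s}=M_s$ in $S$ and discarding the words $X_i^d$. The
automorphism $x\mapsto-x^{\mathsf T}$ preserves $\hat P$ and $j$. It shows that
$I$ is unchanged if we replace $X$ by $-X^{\mathsf T}$ and exchange $N_s$ with
$N_{-s}$. Thus $\Seff$ is $\iota$--invariant.

The terms of degree $d$ in $M$ come from the order $\hbar^{d-1}$. Every graph
with an edge has order at least $\hbar^0$, with equality only for cycles of
bivalent tree vertices. At $\xi=0$, the wheel
$\tr(\ad x_{i_1}\cdots\ad x_{i_d})$ contains the term
$N_s\tr\bigl((\omega+\iota\omega)(X-\lambda^s)\bigr)$, where
$\omega=X_{i_1}\cdots X_{i_d}$. This proves (2) and (3).

\emph{Link relations.} A rooted diagram $u$ with $b$ loops, given the factor
$\hbar^b$, defines a matrix-valued function $\hat u(x)$. Let $\hat u_i$ be the
vector field $\dot x_i=[\hat u,x_i]$. For $\delta=\delta_{u,i}$ we have
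\[
 \delta\hat P=\hat u_i(\hat P)+\dv\hat u_i .
\]
The sum of these expressions over $i$ is zero, since $\hat P$ is invariant and
$\hat u$ is equivariant. So it suffices to consider $i\le n$.

Write $\hat u\,e^{\xi_i}=\partial_ae^{\xi_i}+e^{\xi_i}l$, where
$a\in\mathfrak m$, the matrix $l$ is block diagonal, and $\partial_a$ is the
directional derivative. Then $\hat u_i$ lifts through \eqref{eq:chart} to the
field $\dot\xi_i=a$, $\dot X_i=[l^{00},X_i]$. The lift is linear over functions.
For constant $\hat u$ it preserves $j(\xi_i)\,d\xi_i\,dX_i$, just as $\hat u_i$
preserves $dx_i$. Expanding $\hat u$ in a basis, we see that the lift has the
same divergence as $\hat u_i$. Integration by parts in $\xi_i$ now gives
\begin{equation}\label{eq:cov}
 \delta\log I=v(\log I)+\dv v,
\end{equation}
where $v$ is the field $\dot X_i=[\langle l^{00}\rangle,X_i]$, and
$\langle\ \rangle$ is the normalized integral.

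Each term of $\langle l^{00}\rangle$ is a multiple of $\hbar^e$ times a word
times $h$ traces, with $e\ge h$. This follows from the count above, applied with
the extra vertex $\hbar^{-1}\tr(X_0l^{00})$ for a new letter $X_0$. Let $w$ be
the sum of the terms that have $e=h$ and no trace over $E_0$.

Take the terms of \eqref{eq:cov} with excess $0$ and one trace over $E_0$. None
comes from $\dv v$: differentiating the commutator creates two traces over $E_0$,
and differentiating a trace factor gives excess $e-h+2\ge2$. In $v(\log I)$, the
excesses add and so do the numbers of traces over $E_0$. We obtain
\[
 \delta\Seff=w_i(\Seff).
\]
Since $\Seff$ is $\iota$--invariant, we may replace $w$ by $(w-\iota w)/2$. Hence
$\delta F(\Seff)=0$ for all $F\in\cG$.

Finally, the right side of \eqref{eq:cov} vanishes at $X=0$. There the
coefficient of $\hbar^0N_0N_1$ in $\log I$ is
$\Omega(\lambda^1)-\log\det H(\lambda^1)$, where the series $\Omega$ comes from
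the one-loop part of $P$ and has no constant term. So $\nabla=e^{-\Omega}\det H$
has coefficients in $\cI$. Multiplying a coefficient of $F(\Seff)$ by a power of
$\Pi$ gives a power series killed by every $\delta_{u,i}$. This proves (1).
\end{proof}

\section{Proof of Theorem \ref{thm:A} using a tetrahedron}\label{sec:A}

In this section $m=3$. The main step is the following result on potentials, which
is used again in Section \ref{sec:B}.

\begin{proposition}\label{prop:tet}
For $r=2$, and for some odd $r$, there is a homogeneous $F\in\cG$ whose value at
$\sum_{i<j}\epsilon_{ij}X_iX_j+\nu Y$ is $\nu^r$ times a monomial in the
$\epsilon_{ij}$.
\end{proposition}

\subsection{Resonant tetrahedra}

Consider four points $\bp_k=(a_k,b_k,c_k)$, and write $a_{kl}=a_k-a_l$, and so
on. The oriented \emph{faces} are $123$, $134$, $142$ and $243$. Each oriented
edge belongs to exactly one of them. When a face $jkl$ is fixed, we write
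$(a^i,b^i,c^i)$, $i=1,2,3$, for its sides $\bp_j-\bp_k$, $\bp_k-\bp_l$,
$\bp_l-\bp_j$. With sums and products taken over the three sides, put
\begin{gather*}
 A=\prod a,\qquad B=\prod b,\qquad a\wedge b=a^1b^2-a^2b^1,\\
 \alpha=-\tfrac12\sum aa,\quad \beta=-\tfrac12\sum bb,\quad \gamma=\sum ab,\quad
 \phi=\sum aab,\quad \psi=\sum abb.
\end{gather*}
From now on we omit the index of a side, and superscripts are exponents. Call a
triangle in the plane $a+b+c=0$ \emph{resonant} if $\sum abc=0$.

\begin{lemma}\label{lem:conf}
There is a configuration $\bp^*$ of four points in the real plane $a+b+c=0$ such
that:
\begin{enumerate}
\item all faces are resonant, and the resonance equations of the three faces
containing the vertex $4$ have independent differentials;
\item $abc\ne0$ on every edge, and $(a\wedge b)\,\phi\,(\alpha-\beta)\ne0$ on
every face;
\item the sum of $\phi\,(\alpha+\gamma)$ over the faces is nonzero.
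\end{enumerate}
\end{lemma}

\begin{proof}
Start from $\bp_1=(2,-1,-1)$, $\bp_2=(-1,2,-1)$, $\bp_3=(-1,-1,2)$, $\bp_4=0$.
All faces are resonant. Move $\bp_1$ with velocity
$\kappa_1\bp_1+\kappa(0,1,-1)$, and move $\bp_2,\bp_3$ by the cyclically permuted
formulas. For $jk=12,23,31$, the derivative of $\sum abc$ on the triangle $jk4$
is $3(\kappa_j-\kappa_k)+18\kappa$. So (1) holds. On the four faces, the triple
$(\phi,\alpha,\gamma)$ equals
\[
 (-27,-9,-9),\quad(3,-7,-1),\quad(21,-7,-13),\quad(3,-1,-1).
\]
So the sum in (3) is $486-24-420-6=36$. It remains to achieve (2) by a small
deformation that keeps the faces resonant.

In a suitable conformal coordinate $\zeta$ on the plane,
$abc=\frac14\operatorname{Re}\zeta^3$. A triangle with sides
$\zeta_1,\zeta_2,\zeta_3$ is thus resonant exactly when
$\operatorname{Re}(\zeta_1\zeta_2\zeta_3)=0$. Deform $\bp_1\bp_2\bp_3$ among
resonant triangles, and let $\bp_4$ be its orthocenter. Each other face shares
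one side with this triangle, and its remaining sides are perpendicular to the
other two. So all faces stay resonant.

Each vertex is the orthocenter of the opposite face. Hence any one face can be
varied freely among nearby resonant triangles, and it parametrizes our family.
The resonant triangles, up to translation, form a cubic cone that is smooth away
from $0$, hence irreducible. Condition (2) for one face is Zariski open on this
cone. It is nonempty, as the triangle with sides $(1,2,-3)$, $(-2,8,-6)$,
$(1,-10,9)$ shows. So (2) holds on a dense open subset of the family.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tet}}

Put $Q_0=X_1X_2+X_2X_3+X_3X_1$. Let $\cC$ be the algebra of polynomial functions
on the potentials with quadratic part $Q_0$, and let $\cG_0\subset\cC$ be the
subalgebra killed by the gauge fields. If the $\epsilon_{ij}$ are invertible, the
potential
\begin{equation}\label{eq:norm}
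 \tilde S=(\epsilon_{12}\epsilon_{13}\epsilon_{23})^{-1}
 S(\epsilon_{23}X_1,\epsilon_{13}X_2,\epsilon_{12}X_3)
\end{equation}
has quadratic part $Q_0$ and the same cubic part as $S$. For $F_0\in\cG_0$, the
function $F_0(\tilde S)$ times a power of
$\epsilon_{12}\epsilon_{13}\epsilon_{23}$ lies in $\cG$. Distinct monomials in
$\epsilon_{ij},\nu$ have distinct multidegrees, so they are separated by taking
homogeneous components. It therefore suffices to find an element of $\cG_0$ equal
to $\nu^2$ at $Q_0+\nu Y$, and one that separates $Q_0+Y$ from $Q_0-Y$.

\emph{A function of $4\times4$ matrices.} Let $S$ be the universal potential over
$\cC$, and invert all $a_{kl},b_{kl},c_{kl}$ with $k\ne l$. Let $z$ be the
diagonal matrix with entries $c_k$. Let $x$ and $y$ range over the formal
neighborhoods of the diagonal matrices with entries $a_k$ and $b_k$ in their
conjugacy classes. The off-diagonal entries of $x,y$ are coordinates, and
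\begin{equation}\label{eq:diag}
 x_{jj}=a_j-\sum_{k}\frac{x_{jk}x_{kj}}{a_{jk}}
 -\sum_{k,l}\frac{x_{jk}x_{kl}x_{lj}}{a_{jk}a_{jl}}+\cdots,
\end{equation}
where $j,k,l$ are distinct. The same holds for $y$. For a formal parameter
$\tau$, put
\[
 \Phi(x,y)=\tau^{-2}\tr S(\tau x,\tau y,\tau z).
\]
This is invariant under conjugation by the diagonal torus. Its quadratic part is
therefore a sum of bilinear forms $H_{kl}$, $k<l$, pairing $(x_{kl},y_{kl})$ with
$(x_{lk},y_{lk})$.

A gauge field $\delta$ acts on $\Phi$ as a vector field in $(x,y)$. For $i=3$ we
use here that conjugating $z$ has the same effect as conjugating $x,y$ by the
inverse. This vector field is torus-invariant, is divisible by $\tau$, and
vanishes at the origin. Hence
\begin{equation}\label{eq:ideal}
 \delta\det H_{kl}\ \text{ is a multiple of }\ \tau\det H_{kl}.
\end{equation}

For $S=Q_0+\nu Y$ and $\eta=\nu\tau$, we have
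\begin{equation}\label{eq:Phi}
 \Phi=\sum_k\bigl(x_{kk}y_{kk}+c_kx_{kk}+c_ky_{kk}\bigr)
 +\sum_{k\ne l}(1+\eta c_{kl})x_{kl}y_{lk}.
\end{equation}
With $(a,b,c)=\bp_k-\bp_l$, this gives
\begin{equation}\label{eq:H}
 H_{kl}=\begin{pmatrix}-(b+c)/a&1+\eta c\\1-\eta c&-(a+c)/b\end{pmatrix},
 \qquad \frac{ab}c\det H_{kl}=a+b+c+\eta^2abc.
\end{equation}
For the universal $S$, formula \eqref{eq:Phi} holds modulo $\tau^2$. So we can
write
\[
 \frac{ab}c\det H_{kl}=\ell_{kl}+\tau^2\rho_{kl},\qquad \ell_{kl}=a+b+c,
\]
and we put $\ell_{lk}=-\ell_{kl}$, $\rho_{lk}=-\rho_{kl}$. By \eqref{eq:ideal},
the restriction of $\rho_{kl}$ to $\tau=\ell_{kl}=0$ has coefficients in $\cG_0$.
At $Q_0+\nu Y$ it equals $\nu^2abc$. Evaluating at a rational configuration gives
the first required element of $\cG_0$.

\emph{An invariant curve of tetrahedra.} For configurations that are power series
in $\tau$, the six equations $\det H_{kl}=0$ are equivalent to
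\begin{equation}\label{eq:sys}
 \ell_{k4}+\tau^2\rho_{k4}=0\ \ (k=1,2,3),\qquad
 \rho_{jk}+\rho_{k4}+\rho_{4j}=0\ \ (jk=12,23,31).
\end{equation}
Modulo $\tau$, this system is defined over $\cG_0$. At $S=Q_0\pm Y$ it has the
solution $\bp^*$ of Lemma \ref{lem:conf}, where the Jacobian has rank $6$. Choose
six of the twelve coordinates for which the Jacobian minor is nonzero at $\bp^*$.

Let $\cR_0$ be the coordinate ring over $\cG_0$ of the system modulo $\tau$, with
this minor and all $a_{kl},b_{kl},c_{kl}$ inverted. It is smooth over $\cG_0$,
hence flat. Put $\cR=\cC\otimes_{\cG_0}\cR_0$. A homogeneous basis of the gauge
fields gives an exact sequence $0\to\cG_0\to\cC\to\bigoplus\cC$ of
$\cG_0$--modules. By flatness, the elements of $\cR$ killed by all gauge fields
are exactly those of $\cR_0$.

By Hensel's lemma, the tautological solution over $\cR$ lifts uniquely to a
solution $\bp(\tau)$ of \eqref{eq:sys} over $\cR[[\tau]]$ in which the other six
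coordinates do not depend on $\tau$. Apply a gauge field $\delta$ to the
equations $\det H_{kl}(\bp(\tau))=0$. By \eqref{eq:ideal}, the vector
$\delta\bp(\tau)$ solves the linearization of \eqref{eq:sys}. Hence
$\delta\bp(\tau)=0$.

\emph{The tetrahedron invariant.} At $\bp(\tau)$, each $H_{kl}$ has determinant
$0$ and invertible entries. Let $\bn_{kl}$ and $\bn_{lk}$ generate its two
kernels, in the coordinates $(x_{kl},y_{kl})$ and $(x_{lk},y_{lk})$. Put
\[
 H'_{kl}=\frac{\partial H_{kl}}{\partial c_k}(\bn_{kl},\bn_{lk}).
\]
This is a unit, being a unit multiple of $c/ab$ modulo $\tau$. Let $C_{jkl}$ be
the value of the cubic part of $\Phi$ at $\bn_{jk}+\bn_{kl}+\bn_{lj}$. By torus
invariance it is linear in each of the three vectors. Define
\[
 \Theta=\frac{C_{123}\,C_{134}\,C_{142}\,C_{243}}{\prod_{k<l}H'_{kl}}
 \in\cR[[\tau]].
\]
Each $\bn_{kl}$ occurs once above and once below, so their choice does not
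matter.

Consider a torus-equivariant change of the coordinates $(x,y)$ that fixes the
origin and may depend on $\bp$. Its linear part carries kernels to kernels. Its
quadratic part, and the $c_k$--derivative of its linear part, change $C_{jkl}$
and $H'_{kl}$ only by terms in which the Hessian is applied to a vector in its
kernel. So $\Theta$ is unchanged. A gauge field fixes $\bp(\tau)$ and acts by an
infinitesimal change of this kind. Therefore $\Theta\in\cR_0[[\tau]]$.

Suppose that $\cG_0$ does not separate $Q_0+Y$ from $Q_0-Y$. Then the two points
$(Q_0\pm Y,\bp^*)$ define the same homomorphism $\cR_0\to\mathbb R$. They give
the same curve $\bp(\tau)$, and the two values $\Theta_\pm$ of $\Theta$ are
equal. We now compute that they differ.

\emph{The value of $\Theta$.} We may replace $\bp(\tau)$ by $\tau\bp(\tau)$ and
$\eta=\pm\tau$ by $\eta=\pm1$. This multiplies $\Theta_+$ and $\Theta_-$ by the
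same power of $\tau$. Every edge now satisfies $a+b+c+abc=0$. By \eqref{eq:H} we
can take, for every ordered pair $kl$,
\[
 \bn_{kl}=(1+\eta a,\ -1+\eta b).
\]
Then $H'_{kl}=-(a+b)(1+1/ab)$, which does not depend on $\eta$.

Fix a face. Since $a\wedge b\ne0$, there are $u,v=O(\tau^2)$ such that
$a+b+c=ua+vb$ on all three sides. Put $\bar u=1-u$ and $\bar v=1-v$. By
\eqref{eq:diag} and \eqref{eq:Phi}, the coefficients of $x_{jk}x_{kl}x_{lj}$ and
$y_{jk}y_{kl}y_{lj}$ in $\Phi$ are $-(a\wedge b)v/A$ and $(a\wedge b)u/B$, and
there are no mixed cubic terms. Hence
\begin{equation}\label{eq:C}
 C_{jkl}=-(a\wedge b)\Bigl(\frac vA(1+\alpha+\eta A)
 +\frac uB(1+\beta-\eta B)\Bigr).
\end{equation}
Because $\sum a=\sum b=0$, we have the identities
\begin{align*}
 3a^2b&=\phi+\gamma a-\alpha b,& 3ab^2&=\psi+\gamma b-\beta a,\\
 -3\beta A&=\gamma\phi+\alpha\psi,& -3\alpha B&=\gamma\psi+\beta\phi .
\end{align*}
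The first line holds on each side, and comes from polarizing $a^3=A-\alpha a$.
The second comes from computing $\sum a^3b^2$ and $\sum a^2b^3$ in two ways.

The edge equation reads $ua+vb=\bar u\,a^2b+\bar v\,ab^2$. The functions $1,a,b$
on the three sides are independent, so
\[
 \bar u\phi+\bar v\psi=0,\qquad 3u=\bar u\gamma-\bar v\beta,\qquad
 3v=\bar v\gamma-\bar u\alpha .
\]
It follows that
\[
 \frac vA=-\frac{\beta\bar v}\phi,\qquad \frac uB=\frac{\alpha\bar v}\phi,\qquad
 v-u=\frac{\bar v(\beta-\alpha)}{3+\alpha+\gamma},
\]
and \eqref{eq:C} becomes
\[
 C_{jkl}=(a\wedge b)\,\bar v\,(\beta-\alpha)
 \Bigl(\frac1\phi-\frac\eta{3+\alpha+\gamma}\Bigr).
\]
This is nonzero by Lemma \ref{lem:conf}(2). Now $\phi=O(\tau^3)$ and
$\alpha,\gamma=O(\tau^2)$. The sum of $\phi$ over the faces is zero, since each
edge occurs with both orientations. Therefore
\[
 \log\frac{\Theta_+}{\Theta_-}
 =\sum_{\text{faces}}\log\frac{3+\alpha+\gamma-\phi}{3+\alpha+\gamma+\phi}
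 =\frac29\sum_{\text{faces}}\phi\,(\alpha+\gamma)+O(\tau^7).
\]
By Lemma \ref{lem:conf}(3), the coefficient of $\tau^5$ is nonzero. This
contradiction proves Proposition \ref{prop:tet}. \qed

\begin{remark}
Restricted to trees, Proposition \ref{prop:tet} disagrees with the statement
quoted in \cite[Section 2.3]{MT} that, for three colors, only unions of struts
survive modulo loops and link relations. For trees, the case $r=2$ is easily
checked by hand. Write the quartic part of $Q_0+\nu Y+\cdots$ as a quadratic form
in $[X_1,X_2]$, $[X_2,X_3]$, $[X_3,X_1]$, and let $\varsigma$ be the sum of its
coefficients. Then $\nu^2-2\varsigma$ is killed by $w_i$ for every Lie element
$w$.
\end{remark}

\subsection{The effective potential of $Y$}

Take $k=1$ in Proposition \ref{prop:eff}, and write $\lambda=\lambda^1$ and
$M=M_1$.

\begin{lemma}\label{lem:Y}
At $P=\pm Y$ we have $\nabla\ne0$ and
\[
 \epsilon_{ij}(\Seff)=
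 \frac{-8M^3}{\lambda_i\lambda_j(\lambda_1\lambda_2\lambda_3)^2}+O(M^4).
\]
\end{lemma}

\begin{proof}
The $\epsilon_{ij}$ can be read off from scalar matrices $X_i$, and these merely
shift $\lambda^0$. So we compute $I$ at $X=0$ for arbitrary
$\lambda^s=(a_s,b_s,c_s)$. Write $(x,y,z)=(x_1,x_2,x_3)$. Then
\[
 \hat P=\pm\hbar^{-1}\sum_{s\ne t}c_{st}\tr(x^{st}y^{ts}),
\]
which gives $\nabla=\pm(\lambda_1\lambda_2\lambda_3)^2$. Take the components
$x',y'\in\mathfrak m$ of $x,y$ as integration variables. The exponent is then
exactly quadratic.

To find the volume form, write $x=e^\xi le^{-\xi}$ with $l$ a variable block
diagonal matrix, and put $x''=x-x'$. Since $dx$ is conjugation-invariant, it
equals $j(\xi)\,d\xi\,dl$ times a function of $l$. So at $l=\Lambda_1$ the form
$j(\xi)\,d\xi$ is proportional to $\det(\partial x''/\partial l)\,dx'$, the
derivative being taken at fixed $x'$. From $x'=[\xi,l]+O(\xi^2)$ and
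$x''=l+\frac12[\xi,x']''+O(\xi^3)$, we obtain
\[
 j(\xi)\,d\xi=\pm\prod_{s<t}a_{st}^{-2N_sN_t}
 \Bigl(1+\sum_{s<t}\frac{N_s+N_t}{a_{st}^2}\tr(x^{st}x^{ts})+O(x'^3)\Bigr)dx'.
\]
The same holds for $y$. Wick's rule pairs entries of $x'$ only with entries of
$y'$. Hence, up to a term independent of the $\lambda^s$,
\[
 \log I=-2\sum_{s<t}N_sN_t\log(a_{st}b_{st}c_{st})
 -\hbar^2\sum_{s<t}\frac{N_sN_t(N_s+N_t)^2}{(a_{st}b_{st}c_{st})^2}+O(\hbar^3).
\]
The first sum contributes nothing to the $\epsilon_{ij}$. The part of the second
that is linear in $N_0$ is
$-\hbar^{-1}N_0M^3\sum_\pm\prod_i(X_i\pm\lambda_i)^{-2}$. Taking the coefficient
of $X_iX_j$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Let $F$ be given by Proposition \ref{prop:tet} for an odd exponent, with monomial
$e(\epsilon)$. Let $S_\pm$ be the effective potential at $P=\pm Y$. By Lemma
\ref{lem:Y}, the normalization \eqref{eq:norm} multiplies a word of length $d$ by
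a factor of order $M^{3d-9}$. Hence $\tilde S_\pm=Q_0\pm Y+O(M)$. Since $F$ is
homogeneous,
\[
 F(S_\pm)=e(\epsilon(S_\pm))\,F(\tilde S_\pm)
 =e(\epsilon(S_\pm))\,(\pm1+O(M)).
\]
By Lemma \ref{lem:Y} again, these two series have opposite nonzero leading terms.
So by Proposition \ref{prop:eff}(1), some element of $\cI$ separates $Y$ from
$-Y$. That is, $\exp_\sqcup Y\ne\exp_\sqcup(-Y)$ in $\cB^l$. Thus $Y^r\ne0$ in
$\cB^l$ for some odd $r$.

Choose a linear form $W$ on $\cB^l$ with $W(Y^r)=r!$, supported on diagrams of
degree $2r$ with $3r$ legs. A connected diagram of degree $d\ge2$ has at most
$d+1\le3d/2$ legs, with $3d/2$ attained only by trees with three legs. By Section
\ref{sec:diag}(b), we get $W(\chi^{-1}Z(L))=\bar\mu_{123}(L)^r$ for every
algebraically split $L$. This invariant has degree $\le2r$, and a nonzero
multiple of it is $\Z$--valued.

On algebraically split $3$--component links, the coefficient of $z^4$ in the
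Conway polynomial is $\pm\bar\mu_{123}^{\,2}$ \cite{C}, and it is an invariant of
degree $4$. Products of these two invariants give every sufficiently large
exponent.

Finally, let $T$ be a Brunnian string link with $\bar\mu_{123}=1$. Since
$\log Z(T)$ begins in degree $2$, the value of an invariant of degree $\le d$ on
the closure of $T^j$ is a polynomial in $j$ of degree at most $d/2$. If this
value is $c_rj^r$, then $d\ge2r$. \qed

\section{Milnor invariants as quotients of finite type invariants}\label{sec:B}

In this section $m\ge4$. We first read off the trees of degree $n$ in the
presence of known quadratic and cubic terms. We then use the effective potential
to supply those terms.

\subsection{Rank one projectors}

Let $\mathcal V$ be the space of potentials over $\Q$ in which each word contains
each letter exactly once.

\begin{proposition}\label{prop:proj}
Every linear form on $\mathcal V$ is a $\Q$--linear combination of functions
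$R\mapsto F(Q_2+Q_3+R)$. Here $F\in\cG$, and $Q_2,Q_3$ are quadratic and cubic
potentials over $\Q$, with $Q_3=0$ if $m$ is even.
\end{proposition}

\begin{proof}
Let $\mathcal W\subset\mathcal V^*$ be the subspace of linear forms that are such
combinations. Let $R_+$ and $R_-$ be the coefficients of $X_1X_2\cdots X_m$ and
$X_m\cdots X_2X_1$ in $R$, so that $R_-=(-1)^mR_+$. By symmetry among the
letters, it suffices to show that $R_+\in\mathcal W$.

Let $\mathcal M$ be the affine space of $m\times m$ matrices $q$ with $q_{ii}=1$
and row sums zero. Let $e_1,\dots,e_m$ be the images of the standard basis in
$\Q^m/\Q(1,\dots,1)$, and define $x_i$ by $x_i(e_j)=q_{ij}e_i$. This identifies
$\mathcal M$ with the conjugacy classes of $m$--tuples of rank one projectors
whose images form a projective frame. We have
$\tr(x_{i_1}\cdots x_{i_d})=q_{i_1i_2}\cdots q_{i_di_1}$, and we write $R(q)$ for
$\tr R(x)$. Put $\Phi=\tau^{-2}\tr S(\tau x)$. An infinitesimal conjugation of
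one projector gives another tuple of the same kind. So a gauge field acts on
$\Phi$ through a vector field on $\mathcal M$.

At $\tau=0$ we have $\Phi=\sum_{i<j}\epsilon_{ij}q_{ij}q_{ji}$. Let $K$ be the
symmetric matrix with zero diagonal and other entries $1/\epsilon_{ij}$. With
Lagrange multipliers $\rho_j$, the critical point equations are
\[
 q_{ij}=K_{ij}\rho_j\quad(i\ne j),\qquad \sum_jK_{ij}\rho_j=-1 .
\]
If $K$ is invertible, this quadratic function has a unique critical point $q(K)$,
which is therefore nondegenerate. It deforms uniquely to a critical point over
power series in $\tau$. Write the critical value as $\sum_d\tau^{d-2}V_d(S)$. It
is killed by the gauge fields. Each $V_d$ is a polynomial in the coefficients of
$S$, the $1/\epsilon_{ij}$ and $1/\det K$. So it is an element of $\cG$ divided
by a polynomial in the $\epsilon_{ij}$. The part $S_d$ of length $d$ enters $V_d$
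only through the term $S_d(q(K))$.

Suppose that $m$ is even. For generic rational $K$, the form
\[
 V_m(Q_2+R)=R(q(K))=\rho_1\cdots\rho_m\,R(K)
\]
lies in $\mathcal W$, where $R(K)$ is obtained from $R(q)$ by replacing $q_{ij}$
with $K_{ij}$. The product $\rho_1\cdots\rho_m$ is generically nonzero. So every
coefficient of the polynomial $R(K)$ lies in $\mathcal W$. The coefficient of
$K_{12}K_{23}\cdots K_{m1}$ is $R_++R_-=2R_+$.

Suppose that $m$ is odd. Let $\partial$ be the gauge field given by
$X_1\mapsto[X_2,X_1]$. Since it kills $V_{m+1}$,
\[
 \frac d{d\kappa}\Big|_{\kappa=0}V_{m+1}(Q_2+\kappa\,\partial Q_2+R)
 =-(\partial R)(q(K)).
\]
The potential $\partial Q_2$ is cubic. By polynomial interpolation in $\kappa$,
the right side lies in $\mathcal W$ for generic rational $K$. As a function of
$K$ it is regular wherever $\det K\ne0$, so the same holds for every invertible
symmetric rational $K$ with zero diagonal.

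Take for $K$ the adjacency matrix of the cycle $1,2,\dots,m$, which is invertible
because $m$ is odd. Then $q_{i,i\pm1}=-\frac12$, and the other off-diagonal
entries of $q(K)$ vanish. The words of $\partial R$ contain $X_2$ twice and every
other letter once. The only such words with nonzero value are
$X_1X_2^2X_3\cdots X_m$ and its reverse. Hence
$(\partial R)(q(K))=(-\frac12)^m(R_--R_+)$, a nonzero multiple of $R_+$.
\end{proof}

\subsection{Regular Brunnian links}

Call $P\in\cP$ \emph{regular} if $\nabla\ne0$ at $P$, and the
$\binom m2+\binom m3$ coefficients $\epsilon_{ij},\nu_{ijl}$ of $\theta(\lambda)$
at $P$ are linearly independent over $\Q$. This is a Zariski open condition.

\begin{lemma}\label{lem:reg}
Fix a Brunnian link $L$, and put $P_n=\sum_\sigma\bar\mu_\sigma(L)t_\sigma$. As
$T$ ranges over the Brunnian string links with closure link-homotopic to $L$, the
elements $P'(T)$ are Zariski dense in $P_n+\PBr_{>n}$. For some such $T$, the
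element $P(T)$ is regular.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a connected diagram of degree $d>n$ on $m$ intervals that meets
all of them. Surgery on the trivial string link along a graph clasper realizing
$\Gamma$ gives a string link $T_\Gamma$ with
$Z(T_\Gamma)=1\pm\Gamma+(\text{higher degree})$; see \cite[Section 8.2]{H} and
\cite[Appendix E]{O}. It is Brunnian, since deleting a string makes a leaf
trivial. Multiplying $T$ by $T_\Gamma^j$ leaves $P'(T)$ unchanged below degree
$d$, and adds $\pm j\chi^{-1}\Gamma$ in degree $d$. The $\chi^{-1}\Gamma$ span
$\PBr_d$. Density follows by induction on the degree.

It remains to find one $P'\in P_n+\PBr_{>n}$ for which $\Psi(P')$ is regular.
Consider the sum of trees
\[
 \sum_{i\le n}\tr\bigl([x_i,x_m]\,(\ad x_1)^2\cdots(\ad x_m)^2[x_i,x_m]\bigr).
\]
Its matrix $H$ is diagonal, with entries
$2\lambda_i^2\lambda_m^2(\lambda_1\cdots\lambda_m)^2$. Adding a suitable multiple
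of it to $P_n$ therefore makes $\nabla\ne0$.

Next consider the wheels that spell $X_1X_2\cdots X_m$ and $X_1^4X_2\cdots X_m$.
Let $\omega$ be the word of even length and $\omega'$ the word of odd length. By
Proposition \ref{prop:eff}(3), the sum of the two wheels contributes nonzero
multiples of the monomials $\omega(\lambda)/\lambda_i\lambda_j$ and
$\omega'(\lambda)/\lambda_i\lambda_j\lambda_l$ to $\epsilon_{ij}$ and $\nu_{ijl}$
respectively. These monomials are all distinct. Add $\kappa$ times this sum to
$P'$. This adds the same term to the one-loop part of $\Psi(P')$, and leaves its
tree part unchanged. So $\Psi(P')$ is regular for all but finitely many $\kappa$.
\end{proof}

Let $\cY\subset\cP$ be the subspace of those $P$ with $P^t\in\PBr$. On $\cY$,
write the part of $P^t$ of degree $n$ as $P_n=\sum_\sigma\mu_\sigma t_\sigma$,
where the $\mu_\sigma$ are linear forms.

\begin{proposition}\label{prop:quot}
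Let $P_0\in\cY$ be regular. There are $G,F_\sigma\in\cI$ such that $G(P_0)\ne0$
and $F_\sigma=G\mu_\sigma$ on $\cY$ for all $\sigma$.
\end{proposition}

\begin{proof}
Take $k=\binom m2+\binom m3$ in Proposition \ref{prop:eff}, and restrict
everything to $\cY$. Let $\cR$ be the ring of quotients of two series in
$\cI|_\cY[[\lambda^1,\dots,\lambda^k]]$ with denominator nonzero at $P_0$. This
is a local ring, whose units are the elements that are nonzero at $P_0$. We have
$F(\Seff)\in\cR[[M]]$ for all $F\in\cG$. It suffices to prove that every
$\mu_\sigma$ lies in $\cR$. Indeed, we then clear a common denominator, and
compare the coefficients of a monomial in the $\lambda^s$ whose coefficient in
that denominator is nonzero at $P_0$.

For $\mathbf m\in\cR^k$, let $\theta_2(\mathbf m)$ and $\theta_3(\mathbf m)$ be
the quadratic and cubic parts of $\sum_s\mathbf m_s\theta(\lambda^s)$. The
$k\times k$ matrix of $(\theta_2,\theta_3)$ is invertible at $P_0$, since it is
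formed by evaluating $k$ linearly independent functions at $k$ independent
variables. The entries of $\theta_2$ lie in $\cR$, because $\epsilon_{ij}\in\cG$.
So $\theta_2$ maps $\cR^k$ onto the quadratic potentials over $\cR$, and its
kernel $\mathcal K$ is free of rank $\binom m3$.

Let $\mathbf m\in\cR^k$ and $\mathbf m'\in\mathcal K$, with $\mathbf m'=0$ if
$m=4$. Substitute $M=\tau^{m-2}\mathbf m+\tau^{m-3}\mathbf m'$. Then
\[
 \tau^{-m}\Seff(\tau X)=\theta_2(\mathbf m)+\theta_3(\mathbf m')+P_n+O(\tau).
\]
Here the terms of order at least two in $M$ contribute $O(\tau^{m-4})$ in
general, and $O(\tau^{m-2})$ if $\mathbf m'=0$. Applying homogeneous elements of
$\cG$ and setting $\tau=0$, we get
\begin{equation}\label{eq:inR}
 F\bigl(\theta_2(\mathbf m)+\theta_3(\mathbf m')+P_n\bigr)\in\cR
 \qquad\text{for all }F\in\cG.
\end{equation}
If $m$ is even, Proposition \ref{prop:proj} now shows that every coefficient of
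$P_n$ lies in $\cR$, and so does every $\mu_\sigma$.

Let $m$ be odd, so that $m\ge5$. Choose $\mathbf m$ so that all coefficients of
$\theta_2(\mathbf m)$ are $1$. Let $\nu(\mathbf m')$ be one of the coefficients
$\nu_{ijl}$ of $\theta_3(\mathbf m')$. Setting the letters other than
$X_i,X_j,X_l$ equal to zero kills $P_n$. So Proposition \ref{prop:tet} and
\eqref{eq:inR} show that the square and an odd power of $\nu(\mathbf m')$ lie in
$\cR$. Thus $\nu(\mathbf m')\in\cR$ whenever it is nonzero at $P_0$. Such
$\mathbf m'$ exist, and every element of $\mathcal K$ is a difference of two of
them. Hence $\theta_3$ maps $\mathcal K$ to the cubic potentials over $\cR$. It
does so bijectively, as its determinant is nonzero at $P_0$. Every rational pair
$(Q_2,Q_3)$ therefore occurs in \eqref{eq:inR}, and Proposition \ref{prop:proj}
applies as before.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

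Let $\mathfrak a$ be the set of $G\in\cI$ such that each $G\mu_\sigma$ agrees on
$\cY$ with an element of $\cI$. For $G\in\mathfrak a$, let $N_G$ be the set of
$P_n\in\PBr_n$ such that $G\circ\Psi$ vanishes on $P_n+\PBr_{>n}$. This is an
algebraic subset of a finite-dimensional space. By Lemma \ref{lem:reg} and
Proposition \ref{prop:quot}, the intersection of all the $N_G$ contains no
element $\sum_\sigma\bar\mu_\sigma(L)t_\sigma$ with $L$ Brunnian. By Hilbert's
basis theorem, finitely many $G_1,\dots,G_h$ give the same intersection.

Put $G=G_1^2+\dots+G_h^2\in\mathfrak a$, and choose $F_\sigma\in\cI$ equal to
$G\mu_\sigma$ on $\cY$. Let $g$ and $f_\sigma$ be the link invariants defined by
$G$ and $F_\sigma$, multiplied by a common nonzero integer that makes them
$\Z$--valued. Section \ref{sec:diag}(a) gives
$f_\sigma(L)=g(L)\bar\mu_\sigma(L)$ for every Brunnian link $L$. By the density
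in Lemma \ref{lem:reg}, some $G_i$ is nonzero on a Brunnian link that is
link-homotopic to $L$. Hence so is $g$. \qed

Together with Milnor's classification, Theorems \ref{thm:A} and \ref{thm:B} give
the following.

\begin{corollary}\label{cor}
Let $L$ and $L'$ be $(n+1)$--component Brunnian links on which all $\Z$--valued
finite type invariants agree. If $n=2$, or if $n\ge3$ and $g(L)\ne0$, then $L$
and $L'$ are link-homotopic.
\end{corollary}

\end{document}
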